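\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.} {\it #2}\par\smallskip\noindent}

\title{Periodic orbits in cotangent bundles\\ without compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Weber, extended to Finsler metrics by Gong and Xue, gives a 1-periodic orbit in a prescribed free homotopy class for Hamiltonians that are compactly supported in the unit cotangent disc bundle and sufficiently negative on the zero section. We replace the support condition by the inequality $H\ge0$ on the unit sphere bundle and keep the sharp threshold. The orbit still exists, unless the amount by which trajectories of radius $\rho$ fail to close up is an integrable function of $\rho$. This integral condition is optimal. Over the circle, completeness of the flow suffices for an orbit. Over every closed manifold of higher dimension it does not: we construct a superlinear Hamiltonian with complete flow and no 1-periodic orbit at all.
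\end{abstract}

\section{Introduction and main results}

Fix a closed connected manifold $M$ with a Finsler metric, for instance a Riemannian one, and write $r:T^*M\to[0,\infty)$ for the dual norm. We identify $M$ with the zero section and set
$$
  D_R:=\{r\le R\},\qquad D:=D_1,\qquad S:=\{r=1\}.
$$
With $\Theta$ the Liouville form, Hamiltonian vector fields are defined by $dH=-\iota(X_H)d\Theta$. Thus $r$ generates the unit speed geodesic flow $g^t$ on $T^*M\setminus M$. A \emph{trajectory} of $H\in C^\infty([0,1]\times T^*M)$ is a solution $z:[0,1]\to T^*M$ of $\dot z=X_{H_t}(z)$. Its action is
$$
  \Aa_H(z):=\int_0^1\bigl(\Theta(\dot z)-H_t(z)\bigr)\,dt.
$$
We call $H$ \emph{complete} if every local solution extends to $[0,1]$. For a free homotopy class $\alpha$ of loops in $M$, let $\Pp(H;\alpha)$ be the set of closed trajectories (1-periodic orbits) in the class $\alpha$. Let $\Lambda_\alpha$ be the set of lengths of closed geodesics in this class and $\ell_\alpha:=\min\Lambda_\alpha$. The trivial class is allowed, with $\ell_0=0$.

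Weber~\cite[Theorem~A]{We} proved the following for Riemannian metrics and $\alpha\ne0$. If $H$ has compact support in the interior of $D$ and $H\le-c\le-\ell_\alpha$ on $M$, then $\Pp(H;\alpha)$ contains an orbit of action at least $c$. The threshold $\ell_\alpha$ is sharp. Here we drop the support condition and assume only
\begin{equation}\label{eq:H}
  H\ge0\ \text{ on }[0,1]\times S,\qquad
  c:=-\int_0^1\max_MH_t\,dt\ \ge\ \ell_\alpha .
\end{equation}
We also put $b:=\ell_\alpha-\min_{[0,1]\times D}H$.

A \emph{closing pair of radius $\rho>0$} consists of a trajectory $z$ and a number $\tau\ge0$ with $r(z(1))=\rho$ and $g^\tau(z(1))=z(0)$. Thus $z(0)$ is a leafwise intersection point in the sense of Moser~\cite{Mo}. Following $z$ by the geodesic arc of length $\tau$ gives a loop, to which we assign the action $\Aa_H(z)+\rho\tau$. Define the \emph{closing defect}
$$
  \Delta(\rho):=\inf\left\{\tau\ \middle|\
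  \begin{array}{l}(z,\tau)\text{ is a closing pair of radius $\rho$ whose loop}\\
  \text{represents $\alpha$ and has action in }[c,b]\end{array}\right\},
$$
with $\inf\emptyset=\infty$.

\begin{theoremABC}[Periodic orbit or integrable defect]\label{thm:A}
Let $H$ satisfy~\eqref{eq:H} and let $0<R\le\infty$. Suppose that all solutions starting in $D_R$ at time $0$ exist up to time $1$. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] There is $z\in\Pp(H;\alpha)$ with $z(0)\in D_R$ and $c\le\Aa_H(z)\le b$.
\item[\rm(ii)] The defect $\Delta(\rho)$ is finite for every real $\rho\in(0,R]$, and
$$\int_0^R\Delta(\rho)\,d\rho\le b-c.$$
\end{enumerate}
\end{theoremABC}

For complete $H$ the orbit therefore exists as soon as, say, $\Delta(\rho)\ge1/(\rho\log\rho)$ for large $\rho$. Here are two conditions that can be checked without solving the differential equation.

\begin{corollary}\label{cor}
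Let $H$ satisfy~\eqref{eq:H}. In each of the following cases there is $z\in\Pp(H;\alpha)$ with $c\le\Aa_H(z)\le b$.
\begin{enumerate}
\item[\rm(a)] $H$ is complete, and outside a compact set the function $\Theta(X_H)-H$ is either bounded above by a constant $c'<c$ or everywhere greater than $b$.
\item[\rm(b)] $H$ vanishes on $[0,1]\times S$, and $\Lambda_\alpha\cap[c,\infty)\subset\{\ell_\alpha\}$. In this case $z$ can be found in $D$.
\end{enumerate}
\end{corollary}

For $\alpha\neq0$, case~(a) covers all $H$ that vanish, or are fibrewise homogeneous of degree one, outside some compact set of any size. It thus contains Weber's theorem and its Finsler version by Gong and Xue~\cite[Theorem~1.1]{GX}. The condition on $\Lambda_\alpha$ in~(b) holds for all Riemannian metrics of nonpositive curvature.

This line of results began with Gatien and Lalonde~\cite{GL} and with Biran, Polterovich and Salamon~\cite{BPS}, who treated flat tori and negative curvature. Later versions allow magnetic terms~\cite{Ni} or unbounded domains~\cite{Xu,GX}, but the Hamiltonian is still compactly supported. Existence theorems without compact support assume a boundary condition on the flow~\cite{Go,FU} or a growth condition on derivatives of $H$~\cite{Ci,AF}. In particular, Abbondandolo and Figalli~\cite{AF} find periodic orbits when $H$ is complete and \emph{superlinear}, meaning $H/r\to\infty$, and in addition $\Theta(X_H)-H\to\infty$ as $r\to\infty$.

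One would like to know whether~\eqref{eq:H} and completeness alone give an orbit. This depends only on the dimension.

\begin{theoremABC}[The role of the dimension]\label{thm:B}\
\begin{enumerate}
\item[\rm(i)] If $\dim M=1$, then $\Pp(H;\alpha)\ne\emptyset$ for every complete $H$ satisfying~\eqref{eq:H}.
\item[\rm(ii)] If $\dim M\ge2$, then there is a complete superlinear $H\in C^\infty(S^1\times T^*M)$ that has no 1-periodic orbit in any class.
\end{enumerate}
\end{theoremABC}

With $H$ as in~(ii), the flow of $H(t,x,Ry)/R$ is conjugate to that of $H$. After subtracting a constant, these Hamiltonians satisfy~\eqref{eq:H} with $c\to\infty$ as $R\to\infty$. So for $\dim M\ge2$ the second alternative in Theorem~\ref{thm:A} cannot be omitted for any metric, any class or any threshold. Part~(ii) also shows that the last hypothesis of Abbondandolo and Figalli cannot be dropped. Our example grows only slightly faster than linearly, and we do not know whether there is one of quadratic growth.

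For autonomous systems the exception is rare. The next result prescribes the period, whereas the almost existence theorem of Salom\~ao and Weber~\cite{SW} prescribes the energy.

\begin{theoremABC}[Almost every period]\label{thm:C}
Let $H\in C^\infty(T^*M)$ be proper and bounded below, with $H\ge0$ on $S$ and $H\le-c<0$ on $M$. Then for almost every $T\ge\ell_\alpha/c$ there is a $T$-periodic orbit in the class $\alpha$.
\end{theoremABC}

\begin{theoremABC}[Sharpness]\label{thm:D}
Let $C\ge1$ and let $\omega:[1,\infty)\to(0,\infty)$ be nonincreasing and integrable. There are a Riemannian metric on $M=T^2$, a class $\alpha\ne0$ and an autonomous $H$, proper and bounded below, such that
$$
  H|_S=0,\qquad H|_M\le-C\ell_\alpha,\qquad \Pp(H;\alpha)=\emptyset,
$$
and $\Delta(\rho)\ge\omega(\rho)$ for all large $\rho$.
\end{theoremABC}

Hence a monotone lower bound for $\Delta$ at infinity forces an orbit for all complete $H$ satisfying~\eqref{eq:H} if and only if it is not integrable. The example also shows that exceptional periods occur in Theorem~\ref{thm:C}, and that the condition on $\Lambda_\alpha$ in Corollary~\ref{cor}(b) cannot be removed.

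To prove Theorem~\ref{thm:A} we follow the flow of $H$ by that of a radial Hamiltonian which rises steeply at radius $\rho$. Comparison with radial models, as in~\cite{BPS,We}, selects a critical value in $[c,b]$. This value is monotone in $\rho$, and its derivative is the length of a closing arc. The use of this derivative is a form of Struwe's monotonicity argument~\cite{St}. For Theorem~\ref{thm:B}(ii) we slow down the geodesic flow in thin tubes that run to infinity over the closed geodesics. This destroys superlinearity, which we restore without changing the time-one map by a trick of Sikorav~\cite{Si}, see also~\cite[Section~5.6]{HZ}. Removing fixed points by perturbations near thin sets is in the spirit of~\cite{BHS}, although the constructions differ.

Section~\ref{sec:floer} contains the Floer theory. The existence results are derived in Section~\ref{sec:exist}, and the two examples are built in Section~\ref{sec:examples}.

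\section{Floer homology}\label{sec:floer}

\subsection{Hamiltonians linear at infinity}

Let $\Sigma_\alpha$ be the set of $s\in\R$ such that $[0,1]\ni t\mapsto g^{st}(z)$ is a loop in the class $\alpha$ for some $z\in S$. It is closed and nowhere dense, and $\Sigma_\alpha\cap[0,\infty)=\Lambda_\alpha$. A smooth function $f$ on $[0,\infty)$ that is constant near $0$ is identified with the Hamiltonian $f\circ r$. Its orbits in the class $\alpha$ lie on the levels $r=\rho$ with $f'(\rho)\in\Sigma_\alpha$ and have action
\begin{equation}\label{eq:radial}
  \rho f'(\rho)-f(\rho).
\end{equation}
This expression is nondecreasing where $f$ is convex and nonincreasing where $f$ is concave.

Call $K\in C^\infty(S^1\times T^*M)$ \emph{admissible} if $K_t=\lambda r+e(t)$ outside a compact set, with slope $\lambda\in\R\setminus\Sigma_\alpha$. Then $\Pp(K;\alpha)$ is compact, and $\Spec K:=\Aa_K(\Pp(K;\alpha))$ is compact and nowhere dense. For $a\in[-\infty,\infty)\setminus\Spec K$, let $HF^a(K)$ be Floer homology with $\Z_2$ coefficients in the class $\alpha$ and the action window $(a,\infty)$. Write $HF:=HF^{-\infty}$. We use the conventions of~\cite{We} and the following standard facts; see~\cite{Vi,BPS,We,GX}, and~\cite{CO} for slopes of either sign.

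\begin{enumerate}
\item[(F1)] For $K\le K'$ and $a\le a'$ there are homomorphisms $HF^a(K)\to HF^{a'}(K')$, compatible with composition.
\item[(F2)] The map $HF^a(K)\to HF^{a'}(K)$ is an isomorphism if $[a,a']$ misses $\Spec K$. If $\Spec K\subset(-\infty,a)$, then $HF^a(K)=0$.
\item[(F3)] Let $0<\rho_1<\rho_2$. Suppose that $K\le K'$ agree on $D_{\rho_2}$, and that on $\{r\ge\rho_1\}$ they are functions of $r$ with $K'-K$ nondecreasing. If all their orbits of action at least $a$ lie in $\{r<\rho_1\}$, then $HF^a(K)\to HF^a(K')$ is an isomorphism.
\item[(F4)] If $K\le K'$ have slopes greater than $\ell_\alpha$, then $HF(K)\to HF(K')$ is nonzero.
\end{enumerate}

Fact~(F3) is the maximum principle. Perturb $K$ and $K'$ in the same way inside $\{r<\rho_1\}$ and use an almost complex structure of contact type outside. All relevant Floer and continuation cylinders then stay in $D_{\rho_1}$, so the chain map is the identity. For~(F4), continuation shows that $HF(K)$ depends only on the slope $\lambda$. By~\cite[Section~2.2]{We} and~\cite[Theorem~1.4]{GX}, it is the homology of the space of loops in the class $\alpha$ of energy less than $\lambda^2/2$, and increasing the slope corresponds to inclusion. The class of a point survives.

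\subsection{An action selector}

The next lemma is a variant of the usual construction of spectral invariants, compare~\cite{Sc}. We need a version whose upper bound does not depend on $K$ outside $D$.

\begin{lemma}\label{le:selector}
Fix $\ell_\alpha<\lambda<c\le m$ with $\lambda\notin\Sigma_\alpha$, and fix $0<\delta<\frac12$ and $C>0$. Let $\Kk$ be the set of admissible $K$ with $|K|\le C(1+r)$ and
$$
  K\ge-m\text{ on }D,\qquad K\ge0\text{ on }\{|r-1|\le\delta\},\qquad
  \int_0^1\max_{D_\delta}K_t\,dt\le-c.
$$
There is a function $\sigma:\Kk\to[c,\lambda+m]$ such that $\sigma(K)\in\Spec K$, and $K\le K'$ implies $\sigma(K)\ge\sigma(K')$.
\end{lemma}

\begin{proof}
Choose admissible radial Hamiltonians $k$, $f_+$, $f_-$ as follows.
\begin{itemize}
\item $k$ is convex and equals $\lambda(\rho-1)-m$ for $\rho\ge\frac12$.
\item $f_+$ equals $-m$ on $[0,1-\delta]$, equals $\lambda(\rho-1)$ for $\rho\ge1-\delta/2$, and has values in $[-m,0]$ in between.
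\item $f_-$ equals $f_+$ on $[0,1-\delta/4]$, is concave and nonpositive on $[1-\delta/2,\infty)$, and is at most $-C(1+\rho)$ for $\rho\ge1+\delta$.
\end{itemize}
Then $k\le f_+$, $f_-\le f_+$, and $f_-\le K$ for all $K\in\Kk$. By~\eqref{eq:radial}, the orbits of $k$ have action at most $\lambda+m$, and those of $f_\pm$ in $\{r\ge1-\delta/2\}$ have action at most $\lambda$. Hence~(F3) gives isomorphisms
\begin{equation}\label{eq:iso}
  HF^s(f_-)\xrightarrow{\ \simeq\ }HF^s(f_+),\qquad s>\lambda,\quad s\notin\Spec f_+.
\end{equation}
Fix $a\in(\lambda,c)\setminus\Spec f_+$. Let $V\subset HF^a(f_-)$ correspond under~\eqref{eq:iso} to the image of $HF(k)\to HF^a(f_+)$, and define
$$
  \sigma(K):=\inf\{s\in(a,\infty)\setminus\Spec K\mid V\to HF^s(K)\text{ is zero}\}.
$$
Monotonicity follows from~(F1), since spectra are nowhere dense.

Let $s>\lambda+m$ avoid the spectra of $f_+$ and $K$. The map $HF(k)\to HF^s(f_+)$ factors through $HF^s(k)=0$. By~\eqref{eq:iso}, $V$ maps to zero in $HF^s(f_-)$ and hence in $HF^s(K)$. Thus $\sigma(K)\le\lambda+m$.

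Now let $s\in(a,c)\setminus\Spec K$. Pick a smooth function $e(t)\ge\max_{D_\delta}K_t$ with $\int_0^1e<-s$. Pick a convex admissible $h$ that vanishes near $0$ and is so steep that $\hat K:=h+e$ dominates both $K$ and $f_+$. All orbits of $\hat K$ have action greater than $s$, so $HF^s(\hat K)=HF(\hat K)$. The image of $V$ in this group equals the image of $HF(k)$, which is nonzero by~(F4). As $V\to HF^s(\hat K)$ factors through $HF^s(K)$, we get $\sigma(K)\ge c$.

Finally $\sigma(K)>a$, so~(F2) gives $\sigma(K)\in\Spec K$.
\end{proof}

\subsection{Monotone families}

\begin{proposition}\label{pr:family}
Let $K^s$ be a smooth family of admissible Hamiltonians, indexed by a compact interval $I$ and monotone in $s$. Assume that they are linear with a common slope outside a common compact set. Suppose that $c\ge\ell_\alpha$ and that, for all $s$,
$$
  K^s\ge-m\text{ on }D,\qquad K^s\ge0\text{ on }S,\qquad \int_0^1\max_MK^s_t\,dt\le-c.
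$$
Then each $\Pp(K^s;\alpha)$ contains orbits with action in $[c,\ell_\alpha+m]$. If $d(s)$ is the minimum of $\int_0^1|\p_sK^s_t(z(t))|\,dt$ over these orbits, then
$$
  \int_Id(s)\,ds\le\ell_\alpha+m-c.
$$
\end{proposition}

\begin{proof}
Choose Hamiltonians $P_i\to0$ in $C^\infty$, supported in a fixed compact set, positive on $S$ and negative on $M$. We can arrange that for almost every $s$ all elements of $\Pp(K^s+P_i;\alpha)$ are nondegenerate. Indeed, by compactness there is a finite-dimensional space of further perturbations such that, for all $s$ and all points near the periodic orbits, the time-one image of the point depends submersively on the perturbation. By Sard's theorem, for each $s$ almost every small perturbation gives nondegeneracy. By Fubini's theorem, almost every small perturbation does so for almost every $s$.

For each $i$, Lemma~\ref{le:selector} applies to the whole family $K^s+P_i$ with constants $c_i>c$, $m_i$, $\lambda_i$ that can be chosen to converge to $c$, $m$, $\ell_\alpha$. The function $\sigma_i(s):=\sigma(K^s+P_i)$ is monotone with values in $[c_i,\lambda_i+m_i]$. Hence
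$$
  \int_I|\sigma_i'(s)|\,ds\le\lambda_i+m_i-c_i.
$$
For fixed $s$, any orbits of $K^s+P_i$ with action $\sigma_i(s)$ subconverge to an orbit of $K^s$ with action in $[c,\ell_\alpha+m]$. This proves the first assertion. Compactness also shows that $d$ is lower semicontinuous.

Suppose that $\sigma_i$ is differentiable at $s$ and that all orbits of $K^s+P_i$ are nondegenerate. For nearby parameters the orbits form finitely many smooth branches. One branch has action $\sigma_i(s')$ for a sequence $s'\to s$, $s'\ne s$. Its member $z_i$ at $s$ therefore has action $\sigma_i(s)$, and differentiating the action along the branch gives
$$
  |\sigma_i'(s)|=\int_0^1|\p_sK^s_t(z_i(t))|\,dt .
$$
Passing to the limit, $d(s)\le\liminf_i|\sigma_i'(s)|$ for almost every $s$. Fatou's lemma finishes the proof.
\end{proof}

\section{Existence of periodic orbits}\label{sec:exist}

\subsection{The alternative}

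\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to treat finite $R$. Cut off $H$ outside a disc bundle containing $D$ and all trajectories that start in $D_R$. This affects neither~\eqref{eq:H} nor the assertions, so we may assume that $H$ is supported in $D_{R'-2}$ for some $R'>R+3$. Let $A$ bound $|\Aa_H|$ on all trajectories, and put $m:=b-\ell_\alpha\ge0$. By compactness $\Delta$ is lower semicontinuous on $(0,R]$. Assume that~(i) fails.

Fix $s_0\in(0,R)$ and $\lambda\notin\Sigma_\alpha$ with $\lambda s_0/2>b+m+A$. Let $\kappa$ be a smooth convex function with $\kappa=0$ on $(-\infty,-1]$ and $\kappa'=1$ on $[0,\infty)$. For $0<\eps<\min\{1,s_0/2\}$ put
$$
  h_s(\rho):=\lambda\eps\,\kappa\bigl((\rho-s)/\eps\bigr).
$$
Choose $\beta_1,\beta_2\ge0$ in $C_0^\infty(0,1)$, each of integral one, with $\beta_1\le1+\eps$ and $\supp\beta_1$ to the left of $\supp\beta_2$. With $B(t):=\int_0^t\beta_1$, define
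$$
  K^s_t:=\beta_1(t)H_{B(t)}+\beta_2(t)\,(h_s-h_{R'})+h_{R'},\qquad s\in[s_0,R].
$$
This family is admissible of slope $\lambda$, and $\p_sK^s=-\beta_2h_s'\le0$. Since $h_s\ge h_{R'}\ge0$ and both vanish on $M$, Proposition~\ref{pr:family} applies with the constants $c$ and $(1+\eps)m$. It gives a function $d_\eps$ with
$$
  \int_{s_0}^Rd_\eps(s)\,ds\le b-c+\eps m .
$$

On the invariant set $\{r\ge R'-\eps\}$ the flow of $K^s$ is a reparametrized geodesic flow of total time $\lambda$, so there is no orbit in the class $\alpha$. Elsewhere a periodic orbit is a trajectory $z$ of $H$ followed by a geodesic arc of length $\tau=h_s'(\rho)\le\lambda$, where $\rho=r(z(1))=r(z(0))$. Its action is
$$
  \Aa_H(z)+\rho\tau-h_s(\rho),
$$
and the integral of $|\p_sK^s|$ along it is $\tau$. If $\rho\ge s$, the action is at least $\lambda(s-\eps)-A>b+m$. So an orbit realizing $d_\eps(s)$ has $\rho<s$ and $0\le h_s(\rho)\le\lambda\eps$. Moreover, either $\tau=0$ or $\rho>s-\eps$.

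Let $\eps\to0$ along a sequence. For fixed $s$, a subsequential limit of these pairs $(z,\tau)$ is either an orbit as in~(i), which is excluded, or a closing pair of radius $s$ in the class $\alpha$ with action in $[c,b]$. Therefore
$$
  \Delta(s)\le\liminf_{\eps\to0}d_\eps(s)\le\lambda .
$$
Fatou's lemma gives $\int_{s_0}^R\Delta\le b-c$. Now let $s_0\to0$.
\end{proof}

For the rest of this section, $k$ denotes a radial Hamiltonian supported in $D_{1/2}$ with $k(0)=-1$. Adding $\eps k$ to $H$ preserves~\eqref{eq:H} and replaces $c$ by $c+\eps$.

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By completeness, trajectories starting at large radius avoid any given compact set. So for large $\rho$ we have $\rho\Delta(\rho)\ge c-c'$ in the first case and $\Delta(\rho)=\infty$ in the second. Either excludes alternative~(ii) with $R=\infty$.

(b) On $S$ the field $X_H$ is a multiple of $X_r$, so $S$ and $D$ are invariant. Apply Theorem~\ref{thm:A} to $H+\eps k$ with $R=1$. The loop of a closing pair of radius one runs along a single orbit of $g^t$, and its action is the total signed time. If this action is at least $c+\eps$, it belongs to $\Lambda_\alpha\cap[c+\eps,\infty)=\emptyset$. Thus $\Delta(1)=\infty$, and~(i) holds. The resulting orbits lie in $D$ and subconverge as $\eps\to0$.
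\end{proof}

\subsection{The circle}

We use the equivariant Brouwer theorem of Guillou and Sauzet~\cite{Gu,Sa}, see also~\cite{Wa}. \emph{Let $\varphi$ be a homeomorphism of the open annulus, isotopic to the identity, with a lift $\Phi:\R^2\to\R^2$ that has no fixed point. Then either some essential simple closed curve is disjoint from its image under $\varphi$, or some properly embedded line joining the two ends of the annulus lifts to a Brouwer line $\Gamma$ of $\Phi$.} The latter means that one component $U$ of $\R^2\setminus\Gamma$ satisfies $\Phi(\overline U)\subset U$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm(i)}]
Write $M=\R/\Z$ and $\alpha\in\Z$, and suppose $\Pp(H;\alpha)=\emptyset$. The Hamiltonian $H+\eps k$ is complete. For small $\eps$ it has no orbit in the class $\alpha$ either, since such orbits would meet $\supp k$ and subconverge to one of $H$. So we may assume $c>\ell_\alpha$.

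Choose $\eta>0$ with $\ell_\alpha+\eta\max\{\ell_1,\ell_{-1}\}\le c$, and put $m:=b-\ell_\alpha$. Let $x$ be the base coordinate on the universal cover. Choose $R$ so large that a geodesic arc of length at most $2m/R$ changes $x$ by at most $\eta/2$.

Let $\varphi$ be the time-one map of $H$. Let $\Phi$ be the lift given by the flow, followed by the translation $x\mapsto x-\alpha$. Then $\Phi$ has no fixed point. Since $\varphi^*\Theta-\Theta$ is exact, an essential simple closed curve and its image cannot bound a region of positive area. Hence there is a Brouwer line $\Gamma$ as above.

The line $\Gamma$ meets the strip $\{r\le R\}$ inside some set $\{|x|\le C\}$, and it separates the two ends of the strip. Let $e=\pm1$ be such that $U$ contains $\{r\le R,\ ex>C\}$. Since $\Phi$ commutes with integer translations,
\begin{equation}\label{eq:onesided}
  e\bigl(x(\Phi^nz)-x(z)\bigr)\ge-2C-1\qquad\text{whenever }r(z),\,r(\Phi^nz)\le R,\ n\ge1 .
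\end{equation}

Run $H$ successively $n$ times, with smooth time changes of speed at most $2n$. The resulting Hamiltonian generates $\varphi^n$ and is at least $-2nm$ on $D$. It satisfies~\eqref{eq:H} with constant $nc$ for the class $n\alpha-e\lfloor\eta n\rfloor$. Either alternative of Theorem~\ref{thm:A} gives a trajectory with both ends in $D_R$ which closes up in this class after a geodesic arc of length at most $2nm/R$. For its initial point the left side of~\eqref{eq:onesided} is at most $1-\eta n/2$. This is a contradiction for large $n$.
\end{proof}

\subsection{Autonomous Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $m:=-\min H\ge c$. Given $T_0>\ell_\alpha/c$, let $T_1>T_0$ satisfy $T_1(m-c)-T_0m\le-\ell_\alpha$. Countably many such intervals $[T_0,T_1]$ cover $(\ell_\alpha/c,\infty)$, so it suffices to treat one of them.

For a large integer $E$, let $\chi_E$ be smooth and nondecreasing, equal to the identity on $[0,E]$ and eventually constant. Let $h_E\ge0$ be an admissible radial Hamiltonian supported in the region where $\chi_E(H+m)$ takes its final value. The family
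$$
  K^T:=T\chi_E(H+m)-T_0m+h_E,\qquad T\in[T_0,T_1],
$$
satisfies the hypotheses of Proposition~\ref{pr:family} with the constants $\ell_\alpha$ and $T_0m$. Thus $\int d_E\le T_0m$ for all $E$. By Fatou's lemma, for almost every $T$ there is $E$ with $d_E(T)<E$. An orbit realizing $d_E(T)$ lies in $\{H+m<E\}$, where $K^T-TH$ is constant.
\end{proof}

\section{Hamiltonians without periodic orbits}\label{sec:examples}

Both constructions use a weak form of Yorke's estimate~\cite{Yo}.

\begin{lemma}\label{le:slow}
A 1-periodic solution of $\dot z=X(z)$ in Euclidean space is constant if $\|dX\|<1$ along it.
\end{lemma}

\begin{proof}
Since $\dot z$ has mean zero, $\max|\dot z|\le\int_0^1|\ddot z|\le\max\|dX(z)\|\cdot\max|\dot z|$.
\end{proof}

\subsection{Superlinear Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm(ii)}]
The statement does not depend on the metric. We take a bumpy Riemannian metric~\cite{An}, so that all closed geodesics and their iterates are nondegenerate. Let $\gamma$ range over the oriented prime closed geodesics. There are finitely many below any given length, and there is at least one, say $\gamma_0$. Put $n:=\dim M$ and $N:=40$.

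\step{1}{Tubes around the closed geodesics.}
Let $L=L_\gamma$ be the length of $\gamma$, and let $C_\gamma\subset T^*M$ be the cylinder of positive multiples of its lift to $S$. By the contact neighbourhood theorem~\cite[Section~2.5]{Ge}, there are coordinates $(\theta,x)\in\R/\Z\times\R^{2n-2}$ on $S$ near this lift in which $\Theta|_S=(d\theta+\lambda_0)/h$. Here $\lambda_0$ is the radial Liouville form, the lift is $\{x=0\}$, and $h(\theta,0)=1/L$. As the lift is a Reeb orbit,
$$
  Lh=1+Q_\theta(x)+O(|x|^3)
$$
with quadratic forms $Q_\theta$. On the cone over this neighbourhood use the coordinates $\theta$, $\mu:=r/h$ and $w:=\sqrt\mu\,x$. Then $\Theta=\mu\,d\theta+\lambda_0(w)$ and $r=\mu h(\theta,w/\sqrt\mu)$. It follows that
\begin{equation}\label{eq:r}
\begin{aligned}
  L\,\p_\mu r&=1+O(|w|^3\mu^{-3/2}),&\qquad \p_\theta r&=O(|w|^2),\\
  L\,\nabla_wr&=\nabla Q_\theta(w)+O(|w|^2\mu^{-1/2}),& |\nabla_wr|&\le c_\gamma|w|,
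\end{aligned}
\end{equation}
for a constant $c_\gamma$. Hamilton's equations for a function $G$ read $\dot\theta=\p_\mu G$, $\dot\mu=-\p_\theta G$, $\dot w=J\nabla_wG$, with $J$ a constant orthogonal complex structure. Define
$$
  U_\gamma:=\{\mu>\mu_\gamma+1,\ |w|<\mu^{1/4}\}\ \subset\
  V_\gamma:=\{\mu>\mu_\gamma,\ |w|<4N\mu^{1/4}\}.
$$
On $V_\gamma$ we have $|x|<4N\mu^{-1/4}$. We can therefore choose the numbers $\mu_\gamma$, one after the other, so large that the following hold. The closures of the $V_\gamma$ lie in their charts and form a disjoint, locally finite family. On $V_\gamma$, the functions $Lr/\mu$ and $L\p_\mu r$ have values in $[0.9,1.1]$, and $8N\sqrt\mu\le r$.

\step{2}{An autonomous Hamiltonian $G$.}
For each $\gamma$ put $s_{-1}:=0$, $s_0:=L/2$ and $s_k:=kL$ for $k\ge1$. An \emph{index} is a pair $(\gamma,k)$ with $k\ge1$, or the pair $(\gamma_0,0)$. We often suppress $\gamma$. The \emph{level} of an index is the integer $j$ with $j-1\le s_{k-1}<j$. Each level has finitely many indices.

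Put $E_k:=\exp(c_\gamma s_k+1)$. For each $\gamma$ choose an increasing sequence $\delta_k>0$ such that the shells
$$
  A_k:=\{\delta_k/E_k\le|w|\le2\delta_kE_k\}
$$
are disjoint. Let $\chi$ be smooth and nondecreasing, with $\chi^{-1}(0)=(-\infty,1]$ and $\chi^{-1}(1)=[2,\infty)$, and such that
\begin{equation}\label{eq:chi}
  \chi'\le\text{const}\cdot\min\{\chi,1-\chi\}^{3/4}.
\end{equation}
The usual cutoff built from $e^{-1/t}$ has this property. Set $\chi_k:=\chi(|w|/\delta_k)$.

Next choose radii $R_j$, $j\ge1$, with $R_{j+1}\ge4R_j$. For all indices of level at most $j$ we require that, in the chart of $\gamma$,
\begin{equation}\label{eq:inside}
  \{r\ge R_j/2,\ |w|\le2\delta_kE_ke^{c_\gamma j}\}\subset U_\gamma .
\end{equation}
Step~3 will impose further lower bounds on $R_j$, depending only on the indices of level $j$. Let $f$ be smooth and convex, vanishing exactly on $[0,R_1]$, with $f'(R_j)=j-1$, and such that $f'$ takes each of the values $s_k$, for all $\gamma$, on an interval of positive length. Then $f$ is superlinear and $f'(2\rho)\le f'(\rho/2)+2$. Since $f(\rho)\ge\frac\rho2f'(\frac\rho2)$, this gives
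\begin{equation}\label{eq:doubling}
  f(2\rho)\le2\rho f'(2\rho)\le4f(\rho)+4\rho .
\end{equation}
For each index define
$$
  f_k(\rho):=\int_0^\rho\bigl(\min\{f',s_k\}-\min\{f',s_{k-1}\}\bigr).
$$
This function is smooth and convex. It vanishes exactly on an interval $[0,\rho_k]$, where $\rho_k\ge R_j$ and $j$ is the level. Now put $F:=f(r)$ and
$$
  G:=F-\sum_{(\gamma,k)}(1-\chi_k)f_k(r),\qquad
  G_r:=f'(r)-\sum_{(\gamma,k)}(1-\chi_k)f_k'(r).
$$
By~\eqref{eq:inside} each summand is supported in $U_\gamma$, and we extend it by zero. The sums are locally finite. We have $0\le G\le F$ and $0\le G_r\le f'(r)$, and
$$
  dG=G_r\,dr+\sum f_k(r)\,d\chi_k .
$$
The last sum vanishes outside the open sets $W_k:=\{\delta_k<|w|<2\delta_k,\ r>\rho_k\}$.

\step{3}{The flow of $G$ is complete and changes $r$ by a factor of at most $2$ in unit time. Its only 1-periodic orbits are the points of
$$Z:=D_{R_1}\cup\bigl(V_{\gamma_0}\cap\{|w|\le\delta_0\}\bigr).$$}
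On $A_k\cap\{r\ge\rho_k\}$ we have $G_r=s_{k-1}+\chi_kf_k'\in[s_{k-1},s_k]$, and
\begin{equation}\label{eq:ode}
  \dot\theta=G_r\p_\mu r,\qquad \dot\mu=-G_r\p_\theta r,\qquad
  \dot w=J\bigl(G_r\nabla_wr+f_k\nabla\chi_k\bigr).
\end{equation}
Below, all constants depend on the index but not on $f$. Follow a solution from a point of $W_k$ for time at most one, forwards or backwards. Since $J\nabla\chi_k$ is orthogonal to $w$, the norm $|w|$ changes by a factor of at most $e^{c_\gamma s_k}<E_k$. Since $\dot r$ is a smooth multiple of $f_k(r)$, the solution cannot reach $r=\rho_k$. So it stays in $A_k\cap\{r>\rho_k\}$, and by~\eqref{eq:r} both $\mu$ and $r=\mu/L+O(1)$ change by $O(1)$. Outside the sets $W_k$ the function $r$ is conserved. This proves the first assertion if the $R_j$ are large.

Suppose that a 1-periodic orbit meets $W_k$, and let $q\in\Z$ be the total change of $\theta$. If $k=0$, then $0\le\dot\theta<1$ along the orbit and $\dot\theta>0$ in $W_0$, which is impossible. Let $k\ge1$. By~\eqref{eq:r} and~\eqref{eq:ode}, $\int_0^1G_r\,dt=qL+O(\mu^{-3/2})$. For large $\mu$ this forces $qL$ to be an endpoint of $[s_{k-1},s_k]$. In particular $q\ge1$, the function $G_r-qL$ does not change sign, and
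\begin{equation}\label{eq:small}
  \int_0^1|G_r-qL|\,dt=O(\mu^{-3/2}).
\end{equation}
At the lower endpoint $|G_r-qL|=\chi_kf_k'$. At the upper endpoint $|G_r-qL|\ge(s_k-s_{k-1})(1-\chi_k)$. Since $f_k\le rf_k'$ and $f_k'\le L$, inequality~\eqref{eq:chi} gives in both cases
$$
  |f_k\nabla\chi_k|\le\text{const}\cdot\mu\,|G_r-qL|^{3/4}.
$$
By~\eqref{eq:small} and H\"older's inequality, the integral of the left side is $O(\mu^{-1/8})$. Hence $(\theta,w)$ solves
$$
  \dot\theta=q,\qquad \dot w=qJ\nabla Q_\theta(w)
$$
up to an error of $L^1$ norm $O(\mu^{-1/8})$. This system is the linearized geodesic flow along $\gamma^q$. Gronwall's inequality gives $w(1)=Pw(0)+O(\mu^{-1/8})$, where $P$ is the linearized return map at $\theta(0)$. By nondegeneracy $P-1$ is invertible, uniformly in $\theta(0)$. But $w(1)=w(0)$ and $|w(0)|\ge\delta_k/E_k$. This is a contradiction if $R_j$ is large.

A 1-periodic orbit that misses all $W_k$ solves $\dot z=G_rX_r$. If it is not constant, it lies on some $C_\gamma$, and $\int_0^1G_r\,dt\ge L_\gamma$. However, $G_r\le L_\gamma/2$ on $C_\gamma$. This is clear where $f'\le L_\gamma/2$, and the remaining points lie in $V_\gamma$ and have $\chi_k=0$ for all $k$.

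It remains to find the critical points. The fibrewise radial vector field $Y$ equals $\mu\p_\mu+\frac12w\p_w$ in each chart. Therefore
\begin{equation}\label{eq:Y}
  dG(Y)\ge rG_r\ge0 ,
\end{equation}
and $G_r$ vanishes only on $Z$. Conversely $G=0$ on $Z$. As $Z$ is the closure of its interior, $G$ vanishes there to infinite order.

\step{4}{There is a bounded smooth function $u$ such that $G+\eta u$ is complete and has no 1-periodic orbit for small $\eta>0$.}
In this step all coordinates refer to $\gamma_0$. Let $v_1\ge0$ be fibrewise homogeneous of degree one, smooth off $M$, positive off $M\cup C_{\gamma_0}$, and equal to $|w|^2$ on a conical neighbourhood of $C_{\gamma_0}$. For small $c_0>0$ the connected open set $O:=\{v_1<c_0\}$ has closure in the interior of $Z$. For large $\mu_*$ it is the union of a bounded set and the end $\{\mu\ge\mu_*-1,\ |w|^2<c_0\}$.

Since $dv_1(Y)=v_1$, there is a Morse function $v_2$ on $T^*M$ that agrees with $v_1$ on $\{v_1\ge c_0/2\}$. Its critical points lie in $O$, and only finitely many lie outside the part $\{\mu>\mu_*\}$ of the end. Move these into that part by a compactly supported diffeomorphism of $O$ fixing the other critical points, and call the new function $v_3$. On the end, replace $v_3(\theta,\mu,w)$ by $v_3(\theta,\phi(\mu),w)$. Here $\phi:[\mu_*-1,\infty)\to[\mu_*-1,\mu_*)$ is a diffeomorphism with bounded derivatives that is the identity near $\mu_*-1$. The result is a smooth function $v$ on $T^*M$ without critical points. It equals $v_1$ outside $O$ and has bounded $C^2$ norm on the end.

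Put $u:=\zeta v$. The cutoff $\zeta$ equals one near $Z$, and outside a compact set it is a function of $|w|$ supported in $V_{\gamma_0}\cap\{|w|\le2\delta_0\}$.

Consider a solution for $G+\eta u$ through a point of $\supp u$ outside a large compact set $B$. For small $\eta$, as in Step~3, it stays in $\{|w|\le2\delta_0E_0\}$ for unit time, and $\mu$ changes by $O(1)$. Together with Step~3 this proves completeness.

Suppose that this solution is 1-periodic. We claim that it lies in $\{|w|\le\delta_0\}$. If it meets $O$, this holds because the velocity on $\{|w|\le\delta_0\}$ is of order $\eta$. If it misses $O$, then $\dot\theta=\chi_0f_0'\p_\mu r\in[0,1)$, which forces $\chi_0\equiv0$. This proves the claim. The solution is thus an orbit of $\eta v$, and it lifts to a closed curve in $\R^{2n}$. By Lemma~\ref{le:slow} it is a critical point of $v$, which is impossible.

By Step~3, every 1-periodic orbit of $G+\eta u$ meets $\supp u$. For small $\eta$ it must therefore meet $B$. If such orbits exist for a sequence $\eta\to0$, they subconverge to a point $z\in Z$. Since $G$ is flat at $z$, Lemma~\ref{le:slow} shows that they are eventually critical points of $G+\eta u$. If $z$ is an interior point of $Z$, then $G+\eta u=\eta v$ near $z$. Otherwise $z\notin\overline O$, and~\eqref{eq:Y} gives $d(G+\eta u)(Y)\ge\eta v_1>0$ near $z$. In neither case is there a critical point near $z$. We fix a small $\eta$.

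\step{5}{The time-one map of $G+\eta u$ is generated by a complete superlinear Hamiltonian.}
Write $\varphi_F^t$ and $\varphi_G^t$ for the flows. The isotopy $\psi^t:=\varphi_F^{-t}\varphi_G^t$ is generated by $K_t:=(G-F)\circ\varphi_F^t$, and $|K_t|\le f(r)$. A point of $\supp(G-F)$ with $R_j\le r<R_{j+1}$ satisfies $|w|\le2\delta_k$ for an index of level at most $j$, and there $f'\le j$. By~\eqref{eq:r} and~\eqref{eq:inside}, $K_t$ is supported in $U:=\bigcup U_\gamma$ for $t\in[0,1]$.

On each $V_\gamma$ multiply $2\mu^{1/4}w_1$, where $w_1$ is the first coordinate of $w$, by a $\theta$-independent cutoff. Choose the cutoff supported in $V_\gamma$ and equal to one on $\{\mu\ge\mu_\gamma+1,\ |w|\le3N\mu^{1/4}\}$. This defines a complete Hamiltonian $\Gamma$ with $|\Gamma|\le r$. Its time-one map $\kappa$ preserves each $V_\gamma$ and the function $\mu$, so every power of $\kappa$ changes $r$ by a factor of at most $2$. On $U$, the map $\kappa^j$ with $j\le N$ translates $w$ by $2j\mu^{1/4}$ in a fixed direction. Hence $U,\kappa(U),\dots,\kappa^N(U)$ are disjoint.

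For maps $a_j$ supported in $U$, write $\langle a_0,\dots,a_{N-1}\rangle:=\prod_j\kappa^ja_j\kappa^{-j}$. The factors commute. With $\psi_j:=\psi^{j/N}$ put
$$
  \Psi:=\langle\psi_N,\dots,\psi_1\rangle,\qquad \Xi:=\langle\psi_{N-1},\dots,\psi_0\rangle .
$$
Since $\psi_0$ is the identity, $\Psi=\psi^1\kappa\,\Xi\,\kappa^{-1}$. Therefore
$$
  \varphi^1_{G+\eta u}=\varphi_F^1\circ(\Psi\Xi^{-1})\circ(\Xi\kappa\Xi^{-1})\circ\kappa^{-1}\circ
  (\varphi_G^{-1}\varphi^1_{G+\eta u}).
$$
Each of the last four factors is generated by a complete Hamiltonian, which we now estimate.
\begin{itemize}
\item The map $\psi_j\psi_{j-1}^{-1}$ is generated by $\frac1NK_{(j-1+t)/N}$. So $\Psi\Xi^{-1}$ is generated by a sum of terms with disjoint supports, bounded in absolute value by $f(2r)/N$.
\item The map $\Xi$ changes $r$ by a factor of at most $8$. So $\Xi\kappa\Xi^{-1}$ is generated by $\Gamma\circ\Xi^{-1}$, which is bounded by $8r$.
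\item The last two factors are generated by $-\Gamma$ and by the bounded function $\eta u\circ\varphi_G^t$.
\end{itemize}
Run these four isotopies one after the other, with time changes of speed at most $5$. We get a complete Hamiltonian $K'$ that vanishes for $t$ near $0$ and $1$. By~\eqref{eq:doubling} and $N=40$,
$$
  |K'|\le\tfrac18f(2r)+40r+\text{const}\le\tfrac12f(r)+41r+\text{const}.
$$
The Hamiltonian $H_t:=F+K'_t\circ\varphi_F^{-t}$ is periodic in $t$ and complete, and its time-one map is $\varphi^1_{G+\eta u}$. By Step~4 it has no 1-periodic orbit. It is superlinear because $H\ge\frac12f(r)-41r-\text{const}$.
\end{proof}

\subsection{A torus of revolution}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Choose $\eps\in(0,\frac1{10})$ with $1-\eps\ge3C\eps$. On $\R/\Z$ let $a(x):=1+2\eps+\eps\sin2\pi x$. Let $e\ge0$ be smooth, positive exactly on $(-\frac18,\frac18)$, with $\max e=e(0)=1-\eps$. Put $\nu:=a-e>0$ and give $T^2=\R^2/\Z^2$ the metric
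$$
  L^2dx^2+\nu(x)^2d\theta^2,
$$
where $L$ will be large. Let $\alpha$ be the class of the $\theta$-circle, so that $\ell_\alpha\le\nu(0)=3\eps$. Write covectors as $L\xi\,dx+\mu\,d\theta$. Then $r^2=\xi^2+\mu^2/\nu^2$. For a Hamiltonian $H(x,\xi,\mu)$, the momentum $\mu$ is conserved and
$$
  \dot x=L^{-1}\p_\xi H,\qquad\dot\xi=-L^{-1}\p_xH,\qquad\dot\theta=\p_\mu H .
$$

\step{1}{Construction of $H$, independent of $L$, such that $H-\mu$ has no critical point.}
Let $s(r)$ be smooth and convex, equal to $\eps$ near $0$ and to $r$ for $r\ge2\eps$. For large $N$, let $\kappa(r)$ be obtained from $\min\{s(r),N(1-r)\}$ by rounding the corner concavely on a short interval $[r_1,r_2]\subset(\frac12,1)$. Put
$$
  h(x,r):=s(r)-1-e(x)\kappa(r),\qquad p(x,r):=\nu(x)r-h(x,r).
$$
Subscripts denote partial derivatives in the variables $(x,r)$. We have $h(x,1)=0$, $h(x,0)\le\eps-1$ and $h_r\ge\eps s'$.

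We check that $p$ has no critical point with $r\le1$. If $r\le r_1$ or $e(x)=0$, then $p_r\ge a-1>0$. At all other points $a'\ge a_0$ for a constant $a_0>0$, and
$$
  p_x/r=a'-e'\,(1-\kappa/r),\qquad 0\le1-\kappa/r\le1 .
$$
For $r\in[r_2,1]$, the equation $p_r=\nu-1-Ne=0$ implies $e\le1/N$. Since $(e')^2\le2e\max|e''|$, we then have $|e'|<a_0$ if $N$ is large, and so $p_x>0$. On $[r_1,r_2]$ we also have $p_x>0$ if this interval is short, because $\kappa/r$ is then close to one.

So $p$ has no critical point with $r\le1+\delta$, for some $\delta>0$. Next choose a smooth positive integrable function $n$ on $[1,\infty)$ such that, as $r\to\infty$,
\begin{equation}\label{eq:n}
  n/\omega\to\infty,\qquad rn\to0,\qquad r^2n\to\infty,\qquad rn'=O(n).
\end{equation}
To find it, take a summable sequence $b_j$ with $b_j/(2^j\omega(2^j))\to\infty$ and replace it by $\sum_ib_i2^{-|i-j|/2}$. Then set $n(2^j):=2^{-j}b_j$ and interpolate $\log n$ with bounded derivative in $\log r$.

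Let $m:[0,\infty)\to[0,1+\delta)$ be smooth, with $m(r)=r$ on $[0,1]$, with $0<m'\le1$, and with $m'=n$ for large $r$. Define
$$
  H:=\nu(x)r-p(x,m(r)).
$$
On $D$ this equals $h$. So $H$ is smooth, vanishes on $S$, and is at most $-C\ell_\alpha$ on $M$. It is proper and bounded below. The derivative $H_r=(1-m')\nu+m'h_r$ is nonnegative, and positive for $r\ge2\eps$.

Near $r=0$ we have $\p_\mu(H-\mu)=-1$. For $r>0$ write $\mu=\nu r\cos\phi$ and $\xi=r\sin\phi$. A critical point of $H-\mu$ must have $\sin\phi=0$. For $\phi=\pi$ the $r$-derivative is $H_r+\nu>0$. For $\phi=0$ the function is $-p(x,m(r))$, which has no critical point.

\step{2}{$\Pp(H;\alpha)=\emptyset$ for large $L$.}
By~\eqref{eq:n}, $|\p_x^i\p_\xi^jH|\le\text{const}\cdot(1+r)^{1-j}$ for $i+j\le2$. Put $y:=\xi/(1+|\mu|)$. On the strip $|y|\le1$, the vector field governing $(x,y)$ has $C^1$ norm $O(1/L)$, uniformly in $\mu$. Along an orbit in the class $\alpha$, the coordinate $x$ returns to its initial value in $\R$. So at some time $\p_\xi H=0$, and then $|\xi|\le2\eps$. For large $L$ the orbit therefore stays in the strip, and $(x,\xi)$ is constant by Lemma~\ref{le:slow}. Then $\p_\mu H=\dot\theta=1$, and we have found a critical point of $H-\mu$. This contradicts Step~1. We fix such an $L$.

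\step{3}{$\Delta(\rho)\ge\omega(\rho)$ for large $\rho$.}
Let $(z,\tau)$ be a closing pair of radius $\rho\to\infty$ in the class $\alpha$. By~\eqref{eq:n} it suffices to bound $\tau/n(\rho)$ away from zero. We may thus assume $\tau\le n(\rho)=o(1/\rho)$. Since $H=\nu r+O(1)$ is conserved, $r$ is comparable to $\rho$ along $z$.

Put $\eta:=\nu\xi$, so that $H=\sqrt{\eta^2+\mu^2}-p(x,m(r))$. The first term Poisson commutes with $\eta$, and $rn\to0$. Hence along $z$
\begin{equation}\label{eq:eta}
  \dot\eta=L^{-1}\nu p_x+o(1).
\end{equation}
Along the geodesic arc, $\eta$ changes by $O(\rho\tau)=o(1)$. On both parts of the loop $\dot x$ has the sign of $\eta$, so $\eta$ vanishes somewhere. Thus $\eta=O(1)$ on the loop. Consequently $x$ varies by $O(1/\rho)$ and $r$ by $O(1)$, and the point $(x,m(r))$ is constant up to $o(1)$.

Since $\eta$ returns to its initial value, \eqref{eq:eta} gives $p_x=o(1)$ at this point. As $p$ has no critical point, $|p_r|$ is bounded away from zero there. Along $z$,
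$$
  \dot\theta=\frac{\mu}{\sqrt{\eta^2+\mu^2}}\Bigl(1-\frac{p_r}{\nu}\,n(r)\Bigr),
$$
and the geodesic arc changes $\theta$ by $O(\tau)$. The total change of $\theta$ is one. So $\mu>0$ and
$$
  \bigl(p_r/\nu+o(1)\bigr)\,n(\rho)=O(\rho^{-2})+O(\tau).
$$
Since $\rho^2n(\rho)\to\infty$, the ratio $\tau/n(\rho)$ is bounded away from zero.
\end{proof}

\end{document}
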